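# On Universal $k$-Median Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

In the universal $k$-median problem we open $k$ facilities knowing only a superset of the clients that will appear. The regret of a placement is the largest amount, over all subsets of the clients, by which its cost exceeds the optimal cost for that subset. Ganesh, Maggs and Panigrahi asked whether the minimum regret admits a polynomial-time approximation scheme (PTAS) on a line, where the best known approximation factor was 2.

We show that on a line the problem can be solved exactly in polynomial time. We also give a PTAS for trees, and more generally for graphs of bounded treewidth. It follows that, unless P = NP, a minor-closed graph class admits a PTAS if and only if its treewidth is bounded. Finally, we prove strong NP-hardness on trees, and also on a line when some clients are guaranteed to appear. The last result shows that the classical minmax-regret $k$-median problem with interval weights is strongly NP-hard on paths.

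## 1 Introduction

Facilities often have to be built before the demand for them is known. A standard way to judge such a decision is by its *regret*: its cost minus the cost of the best decision in hindsight. Minmax-regret location problems have been studied since the 1990s [15], mostly on paths and trees. Ganesh, Maggs and Panigrahi [11] introduced *universal clustering*, in which any subset of a given set of clients may appear.

**Universal $k$-median.** We are given a set $C$ of *clients* and a finite set $F$ of *sites* in a metric space, and an integer $k\ge1$. Client $j$ has a weight $w_j>0$; an integer weight stands for that many coinciding clients. A *placement* is a non-empty set of at most $k$ sites. For $X\subseteq F$ let $d(j,X)$ be the distance from $j$ to the nearest site of $X$, with $d(j,\emptyset)=\infty$. For $C'\subseteq C$ let $\mathrm{cost}(X,C'):=\sum_{j\in C'}w_j\,d(j,X)$. The regret of a placement $X$ is

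$$\mathrm{reg}(X):=\max_{C'\subseteq C}\Big(\mathrm{cost}(X,C')-\min_{Y}\mathrm{cost}(Y,C')\Big),$$

where $Y$ ranges over placements. We want a placement of minimum regret, and we denote this minimum by $\mathrm{MR}$.

We view this as a game in which a *planner* picks $X$ and an *adversary* then picks $Y$ and $C'$. The best $C'$ consists of the clients that are closer to $Y$ than to $X$. Writing $z^+:=\max(z,0)$, we therefore have

$$\mathrm{reg}(X)=\max_{|Y|\le k}\mathrm{gain}(X,Y),\qquad \mathrm{gain}(X,Y):=\sum_{j\in C}w_j\big(d(j,X)-d(j,Y)\big)^+ .$$

In the variant with *fixed clients* [11], certain clients must belong to $C'$, and the others are called *optional*. A fixed client contributes $w_j(d(j,X)-d(j,Y))$ to the gain, even when this is negative. This variant is the classical minmax-regret $k$-median problem with interval weights: an interval $[w^-,w^+]$ corresponds to a fixed client of weight $w^-$ and a coinciding optional client of weight $w^+-w^-$. Fixed clients occur only in Section 4.2.

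**Previous work.** For $k=1$ the problem with interval weights is polynomial on general networks [2], and it takes linear time on trees [6]. For arbitrary $k$, the minmax-regret $k$-*center* problem is polynomial on trees [3]. For the $k$-median objective with arbitrary $k$, the best known guarantee on lines and trees came from the midpoint heuristic [10, 14], which has regret at most $2\,\mathrm{MR}$. We know of no earlier hardness result on lines or trees.

In general metrics, Ganesh *et al.* [11] find a placement whose cost on every $C'$ is at most 27 times the optimum for $C'$ plus $49\,\mathrm{MR}$. They show that a factor larger than 1 on the optimum is unavoidable already in the Euclidean plane, so the regret itself cannot be approximated there. Their lower bound does not apply in one dimension, and they ask whether universal $k$-median on a line has a PTAS [11, Section 10].

**Our results.** We answer this question affirmatively, with an exact algorithm. For $n$ clients and $m$ sites on a line it runs in $O(nm^2+k^2m^4)$ time (Section 2). The adversary's best response turns out to collect the $k$ largest among certain marginal gains, and guessing the $k$-th largest makes the planner's problem additive. Such thresholds are a known tool in $k$-sum and robust optimization [5, 16]. They were applied to leader–follower location on a line by Spoerhase and Wirth [18] and by de Berg, Kisfaludi-Bak and Mehr [4], for an objective that counts captured customers.

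On a tree, the adversary's marginal gains need not decrease, and a region free of the planner's facilities can be bordered by many of them. We show that a threshold still describes the regret up to a factor $1+\varepsilon$. The threshold also pays for cutting the instance into small, almost independent pieces. This gives a PTAS for every fixed treewidth (Section 3).

Neither result can be strengthened in the obvious way (Section 4). The problem is strongly NP-hard on spiders, so it has no fully polynomial scheme on trees unless P = NP. With fixed clients it is strongly NP-hard on a line.

## 2 A polynomial-time algorithm for the line

### 2.1 Notation and basic properties

We will use the known factor-2 bound, which holds in every metric space.

**Observation 1** ([10, 11, 14]). *If a placement $X_0$ minimizes $\mathrm{cost}(\cdot,C)$, then $\mathrm{reg}(X_0)\le2\,\mathrm{MR}$.*

*Proof.* Let $X^*$ have minimum regret. We have $\mathrm{gain}(X_0,X^*)-\mathrm{gain}(X^*,X_0)=\mathrm{cost}(X_0,C)-\mathrm{cost}(X^*,C)\le0$, so $\mathrm{gain}(X_0,X^*)\le\mathrm{MR}$. Moreover, $\mathrm{gain}(X_0,Y)\le\mathrm{gain}(X_0,X^*)+\mathrm{gain}(X^*,Y)$ for every $Y$. ∎

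In the rest of this section client $j$ lies at $v_j\in\mathbb R$, and the sites are $f_1<\dots<f_m$. Put $f_0:=-\infty$ and $f_{m+1}:=\infty$.

**Gaps and marginal gains.** A *gap* is an open interval $(f_a,f_b)$ with $a<b$, other than the whole line. A placement $X$ cuts the line into $|X|+1$ gaps. Let $c_r(a,b)$ be the minimum cost of the clients in $(f_a,f_b)$ when they are served by $f_a$, $f_b$ and at most $r$ further sites inside the gap. The $r$-th *marginal gain* of the gap is

$$\delta_r(a,b):=c_{r-1}(a,b)-c_r(a,b)\ \ge 0 .$$

The next lemma is a form of the convexity of shortest $r$-link paths under Monge costs [1]. We give a direct proof.

**Lemma 2.** *For every gap and every $r\ge1$ we have $\delta_r(a,b)\ge\delta_{r+1}(a,b)$.*

*Proof.* Let $Y$ and $Y'$ attain $c_{r-1}(a,b)$ and $c_{r+1}(a,b)$. Sort their union, with repetitions, and deal its entries alternately into sets $Z$ and $Z'$. Each of these has at most $r$ sites.

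An interval that meets both $Y$ and $Y'$ contains two consecutive entries, so it meets both $Z$ and $Z'$. An interval that meets one of $Y,Y'$ meets at least one of $Z,Z'$. For a client $j$ in the gap, let $\rho_j$ be its distance to $\{f_a,f_b\}$. Then

$$\min\big(\rho_j,d(j,Y)\big)=\int_0^{\rho_j}\mathbf 1\big[Y\cap[v_j-t,v_j+t]=\emptyset\big]\,dt,$$

and likewise for the other three sets. Hence $j$ pays no more under $Z$ and $Z'$ together than under $Y$ and $Y'$ together. Summing over the clients gives $2c_r(a,b)\le c_{r-1}(a,b)+c_{r+1}(a,b)$. ∎

### 2.2 Computing an optimal placement

For a *threshold* $\tau\ge0$, define the *length* of a gap as

$$\ell_\tau(a,b):=\sum_{r=1}^k\big(\delta_r(a,b)-\tau\big)^+ .$$

Let $\mathcal T$ be the set of all values $\delta_r(a,b)$ with $r\le k$. It has $O(km^2)$ elements and does not depend on the placement.

**Lemma 3.** *Every placement $X$ satisfies*

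$$\mathrm{reg}(X)=\min_{\tau\in\mathcal T}\Big(k\tau+\sum_{\text{gaps }(f_a,f_b)\text{ of }X}\ell_\tau(a,b)\Big).$$

*Proof.* An adversary facility inside a gap of $X$ is closer than $X$ only to clients of that gap. With $r$ facilities in the gap $(f_a,f_b)$, the adversary can gain exactly $c_0(a,b)-c_r(a,b)=\delta_1(a,b)+\dots+\delta_r(a,b)$ there. By Lemma 2, $\mathrm{reg}(X)$ is thus the sum of the $k$ largest among the numbers $\delta_r(a,b)$, where $r\le k$ and $(f_a,f_b)$ is a gap of $X$.

In any list of at least $k$ numbers $\delta$, the sum of the $k$ largest is at most $k\tau+\sum_\delta(\delta-\tau)^+$. Equality holds when $\tau$ is the $k$-th largest number. ∎

We may now exchange the minimum over $X$ with the minimum over $\tau$. The algorithm is as follows.

1. Compute all values $c_0(a,b)$. For $r=1,\dots,k$, compute $c_r(a,b)$ as the minimum of $c_{r-1}(a,b)$ and the values $c_{r-1}(a,z)+c_0(z,b)$ with $a<z<b$.
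2. For each $\tau\in\mathcal T$, form the acyclic graph on $\{0,\dots,m+1\}$ with an arc of length $\ell_\tau(a,b)$ for every gap $(f_a,f_b)$. Find a shortest path from $0$ to $m+1$ with at most $k+1$ arcs.
3. Select the threshold for which $k\tau$ plus the path length is smallest, and report the sites at the inner vertices of its path.

The paths considered in Step 2 correspond exactly to the placements, so the algorithm is correct by Lemma 3. Step 1 takes $O(nm^2+km^3)$ operations, and Step 2 takes $O(km^2)$ per threshold.

**Theorem 4.** *Universal $k$-median with $n$ clients and $m$ sites on a line can be solved exactly with $O(nm^2+k^2m^4)$ arithmetic operations.*

*Remark.* If every point of $\mathbb R$ is a site, we obtain a fully polynomial approximation scheme. The adversary only needs client locations, since every subset of the clients has an optimal $k$-median on them. Compute $X_0$ on client locations and let $R:=\mathrm{reg}(X_0)$. If $R=0$ we are done. Otherwise apply Theorem 4 to the sites $v_j+i\varepsilon R/(nw_j)$, for $j\in C$ and integers $|i|\le\lceil n/\varepsilon\rceil$.

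An optimal placement $X^*$ satisfies $w_jd(j,X^*)\le\mathrm{MR}\le R$, because the adversary can play $v_j$. So each facility of $X^*$ that serves a client lies within $\varepsilon R/(nw_j)$ of one of our sites, where $j$ is its heaviest client. Moving it there raises the cost of each of its clients by at most $\varepsilon R/n$. The regret grows by at most $\varepsilon R\le2\varepsilon\,\mathrm{MR}$ in total.

## 3 An approximation scheme for bounded treewidth

### 3.1 Notation and basic properties

Let the metric be given by a connected $n$-vertex graph with non-negative edge lengths and treewidth less than a constant $\omega$. Clients and sites are vertices.

Fix a rooted binary tree decomposition $T$ with $O(n)$ nodes and bags of size at most $\omega$ [7]. Assign to every vertex a *home*, which is a node whose bag contains it. By duplicating nodes we can ensure that distinct vertices have distinct homes. For an edge $e$ of $T$, let $S_e$ be the intersection of the two bags at its ends. If two vertices occur in bags on opposite sides of $e$, then every path between them meets $S_e$.

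Number the sites. For non-empty $Z\subseteq F$, let $\mathrm{near}(s,Z)$ be the site of $Z$ nearest to $s$, with ties broken by smallest number. Put $Z[e]:=\{\mathrm{near}(s,Z):s\in S_e\}$, so that $|Z[e]|\le\omega$. Considering a vertex of $S_e$ on a shortest path from $j$ to $y$ gives the following.

**Observation 5.** *If a client $j$ and a site $y\in Z$ have their homes on opposite sides of $e$, then $d(j,Z[e])\le d(j,y)$.*

**Pieces.** Cutting a set $K$ of edges of $T$ leaves components that we call *pieces*. For a piece $P$ we use the following notation.

- $C_P$ and $F_P$ are the clients and the sites whose home is in $P$.
- $\partial P$ is the set of edges of $K$ incident to $P$.
- $B_P:=\bigcup_{e\in\partial P}F[e]$ is the set of *border sites* of $P$.
- $\mathrm{gain}_P$ is the part of the gain that is due to the clients in $C_P$.

By Observation 5, no site outside $F_P$ serves a client of $C_P$ better than $B_P$ does. We call $K$ *$L$-fine for $Z$* if every piece satisfies $|Z\cap F_P|+|\partial P|\le2L$.

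**Lemma 6.** *For every $Z\subseteq F$ and every integer $L\ge2$, there is a set $K$ with $|K|\le|Z|/(L-1)$ that is $L$-fine for $Z$.*

*Proof.* Process $T$ bottom-up. A node starts with load 1 if it is the home of a site of $Z$, and with load 0 otherwise. For each child, add 1 if the edge to the child was cut, and add the child's load if not. If a non-root node has load at least $L$, cut the edge above it.

Each child contributes at most $L-1$, so all loads are at most $2L-1$. The load of the top node of a piece $P$ is $|Z\cap F_P|$ plus the number of cut edges directly below $P$. Hence $K$ is $L$-fine. These top loads sum to $|Z|+|K|$, and $|K|$ of them are at least $L$. Thus $L|K|\le|Z|+|K|$. ∎

### 3.2 A dynamic program over pieces

As is usual for median problems on trees [19], we record the nearest facilities at the boundary of each subproblem.

**Definition 7.** An *$L$-layout* of a set $X\subseteq F$ consists of a set $K$ that is $L$-fine for $X$ and, for every $e\in K$, a *label* $\Pi_e\subseteq F$ of size at most $\omega$. For every piece $P$, every $e\in\partial P$, and every $x\in\Pi_e$ whose home is on the same side of $e$ as $P$, we require:

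- if $x\in F_P$, then $x\in X$;
- otherwise $x\in\Pi_{e'}$, where $e'\in\partial P$ is the edge that separates $P$ from the home of $x$.

The *view* of $P$ is $Z_P:=(X\cap F_P)\cup\bigcup_{e\in\partial P}\Pi_e$.

**Lemma 8.**

1. *In every layout of $X$, all views are subsets of $X$.*
2. *If $X\neq\emptyset$ and $K$ is $L$-fine for $X$, then the labels $\Pi_e:=X[e]$ define a layout in which $d(j,Z_P)=d(j,X)$ for every piece $P$ and all $j\in C_P$.*
3. *Suppose each piece has a cost that depends only on $P$, $X\cap F_P$ and $Z_P$. Then an $L$-layout of minimum total cost, over all $X$ with $|X|\le k$, can be found with $n^{O(\omega L)}$ operations and cost evaluations.*

*Proof.* (1) Let $x\in\Pi_e$. Apply the definition to the piece incident to $e$ on the side of the home of $x$. Either $x\in X$, or $x$ belongs to the label of a cut edge closer to its home. Induction gives $x\in X$.

(2) Only the second requirement needs checking. Let $x=\mathrm{near}(s,X)$ with $s\in S_e$, and suppose the home of $x$ lies beyond $e'$. Since $s$ occurs in a bag of $P$, a shortest path from $s$ to $x$ contains a vertex $s'\in S_{e'}$. A site preferred to $x$ at $s'$ would also be preferred to $x$ at $s$. Hence $x=\mathrm{near}(s',X)\in X[e']$. The claim about distances follows from Observation 5 and part 1.

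(3) For every edge $e$ of $T$, label $\Pi$ and integer $\kappa\le k$, we compute the minimum total cost of the pieces below $e$, given that $e$ is cut with label $\Pi$ and that at most $\kappa$ sites with homes below $e$ are open. To do so we enumerate

- the piece $P$ directly below $e$, which is determined by its at most $2L$ boundary edges;
- the set $X\cap F_P$ and the labels of the other edges of $\partial P$;
- the division of the remaining facilities among the subtrees below these edges.

There are $n^{O(\omega L)}$ choices. Fineness and the requirements of Definition 7 for $P$ involve only the enumerated data, and the subtrees are handled by earlier table entries. The root piece is treated in the same way. ∎

With $L=2$, Lemmas 6 and 8 yield a standard fact. For non-decreasing functions $\psi_j$ and $F'\subseteq F$, we can minimize

$$\sum_{j}\psi_j\big(d(j,Y)\big)+\tau|Y| \tag{1}$$

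over $Y\subseteq F'$ in time $n^{O(\omega)}$, with or without a bound on $|Y|$. Indeed, give piece $P$ the cost $\sum_{j\in C_P}\psi_j(d(j,Z_P))+\tau|Y\cap F_P|$, forbid opening sites outside $F'$, and check $Y=\emptyset$ separately. In particular, we can compute $X_0$ and evaluate the regret of any placement.

### 3.3 Thresholds are almost exact

Fix $0<\varepsilon\le1$ and put $L:=\lceil\omega/\varepsilon\rceil+1$, so that $\omega/(L-1)\le\varepsilon$. For $\tau\ge0$ define

$$\mathrm{ub}_\tau(X):=k\tau+\max_{Y\subseteq F}\big(\mathrm{gain}(X,Y)-\tau|Y|\big).$$

This is an upper bound on $\mathrm{reg}(X)$. Taking $Y=\emptyset$ shows that it is also at least $k\tau$. The next lemma takes the place of Lemma 3.

**Lemma 9.** *If $k\ge2\omega L/\varepsilon$, then $\min_{\tau\ge0}\mathrm{ub}_\tau(X)\le(1+5\varepsilon)\,\mathrm{reg}(X)$ for every placement $X$.*

*Proof.* By linear-programming duality, $g:=\min_{\tau\ge0}\mathrm{ub}_\tau(X)$ is the largest expected gain of a random set of sites whose expected size is at most $k$. A basic optimal solution uses at most two sets. So there are $Y_1,Y_2\subseteq F$ and $p\in[0,1]$ with

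$$g=(1-p)\,\mathrm{gain}(X,Y_1)+p\,\mathrm{gain}(X,Y_2),\qquad(1-p)|Y_1|+p|Y_2|\le k,\qquad|Y_1|\le k.$$

We will splice these sets into one set of nearly the right size. Let $K$ be given by Lemma 6 for $Y_1\cup Y_2$. For each piece put

$$\gamma_P:=\mathrm{gain}_P(X,Y_2)-\mathrm{gain}_P(X,Y_1),\qquad\sigma_P:=|Y_2\cap F_P|-|Y_1\cap F_P|+\omega|\partial P|,$$

and note that $|\sigma_P|\le2\omega L$. For a collection $\mathcal S$ of pieces, let $Y_{\mathcal S}$ consist of the sites of $Y_1$ in pieces outside $\mathcal S$, the sites of $Y_2$ in pieces of $\mathcal S$, and the border sites of all pieces of $\mathcal S$.

A client in a piece of $\mathcal S$ is at least as close to $Y_{\mathcal S}$ as to $Y_2$. Any other client is at least as close to $Y_{\mathcal S}$ as to $Y_1$: if its nearest site in $Y_1$ was removed from a piece $Q\in\mathcal S$, then Observation 5 applies to an edge of $\partial Q$. Therefore

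$$\mathrm{gain}(X,Y_{\mathcal S})\ge\mathrm{gain}(X,Y_1)+\sum_{P\in\mathcal S}\gamma_P,\qquad|Y_{\mathcal S}|\le|Y_1|+\sum_{P\in\mathcal S}\sigma_P .$$

Now maximize $\sum_P\gamma_Pz_P$ subject to $\sum_P\sigma_Pz_P\le p\sum_P\sigma_P$ and $0\le z_P\le1$. The constant vector $p$ is feasible, and a basic optimal solution has at most one fractional coordinate. Round that coordinate so that the objective does not decrease, and let $\mathcal S:=\{P:z_P=1\}$. Then $\mathrm{gain}(X,Y_{\mathcal S})\ge g$. Since $p|K|\le(p|Y_1|+p|Y_2|)/(L-1)\le2k/(L-1)$, we also have

$$|Y_{\mathcal S}|\le|Y_1|+p\big(|Y_2|-|Y_1|+2\omega|K|\big)+2\omega L\le k+4\varepsilon k+\varepsilon k .$$

Finally, credit the gain of each client to its nearest site in $Y_{\mathcal S}$, and keep the $k$ sites with the largest credit (or all sites, if there are fewer). They gain at least $g/(1+5\varepsilon)$. ∎

### 3.4 The algorithm

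We decouple the pieces by letting the adversary use the border sites for free. In a layout, define the *$\tau$-cost* of a piece as

$$c_\tau(P):=\max_{Y\subseteq F_P}\big(\mathrm{gain}_P(Z_P,\,Y\cup B_P)-\tau|Y|\big),$$

or as $\infty$ if $C_P\ne\emptyset$ and $Z_P=\emptyset$. Computing it is an instance of (1), with $\psi_j(t)=w_j\min(t,d(j,Z_P\cup B_P))$ for $j\in C_P$ and $\psi_j=0$ otherwise. The *$\tau$-value* of the layout is $k\tau+\sum_Pc_\tau(P)$.

**Lemma 10.** *Let $X$ be a placement and let $\tau\ge0$. Every $L$-layout of $X$ has $\tau$-value at least $\mathrm{reg}(X)$, and some $L$-layout of $X$ has $\tau$-value at most $(1+\varepsilon)\,\mathrm{ub}_\tau(X)$.*

*Proof.* Take any layout of $X$ and any $Y$ with $|Y|\le k$. By Lemma 8(1) and Observation 5,

$$\mathrm{gain}_P(X,Y)\le\mathrm{gain}_P\big(Z_P,(Y\cap F_P)\cup B_P\big)\le c_\tau(P)+\tau|Y\cap F_P|.$$

Summing over the pieces proves the first claim.

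For the second claim, take $K$ from Lemma 6 for $X$, and the labels from Lemma 8(2). Let $Y_P$ attain $c_\tau(P)$, and put $Y:=\bigcup_P(Y_P\cup B_P)$. There are at most $\omega|K|\le\varepsilon k$ border sites in total, so

$$\sum_Pc_\tau(P)\le\mathrm{gain}(X,Y)-\tau\sum_P|Y_P|\le\mathrm{gain}(X,Y)-\tau|Y|+\varepsilon k\tau .$$

The $\tau$-value is thus at most $\mathrm{ub}_\tau(X)+\varepsilon k\tau\le(1+\varepsilon)\,\mathrm{ub}_\tau(X)$. ∎

If $k<2\omega L/\varepsilon$, we try all placements. Otherwise we proceed as follows.

1. Compute $X_0$ and $R:=\mathrm{reg}(X_0)$. If $R=0$, report $X_0$.
2. For each $\tau=i\varepsilon R/k$ with $0\le i\le\lceil1/\varepsilon\rceil+5$, use Lemma 8(3) to find an $L$-layout of minimum $\tau$-value among all placements.
3. Report the placement whose layout has the smallest value.

Let $X^*$ have minimum regret, and let $\tau^*$ minimize $\mathrm{ub}_\tau(X^*)$. Lemma 9 gives $k\tau^*\le\mathrm{ub}_{\tau^*}(X^*)\le(1+5\varepsilon)\mathrm{MR}\le(1+5\varepsilon)R$. So Step 2 tries some $\tau$ with $\tau^*\le\tau\le\tau^*+\varepsilon R/k$. For this threshold, Observation 1 gives

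$$\mathrm{ub}_\tau(X^*)\le\mathrm{ub}_{\tau^*}(X^*)+\varepsilon R\le(1+7\varepsilon)\,\mathrm{MR}.$$

By Lemma 10, the reported placement has regret at most $(1+\varepsilon)(1+7\varepsilon)\,\mathrm{MR}$. Rescaling $\varepsilon$ proves the following theorem.

**Theorem 11.** *On graphs of treewidth less than $\omega$, a placement of regret at most $(1+\varepsilon)\,\mathrm{MR}$ can be computed deterministically in time $n^{O(\omega^2/\varepsilon^2)}$.*

**Corollary 12.** *Let $\mathcal G$ be a minor-closed class of graphs. If $\mathcal G$ has bounded treewidth, then universal $k$-median on $\mathcal G$ has a PTAS. Otherwise it has no polynomial-time approximation within any factor, unless P = NP.*

*Proof.* A minor-closed class of unbounded treewidth contains all planar graphs [17]. For these we use a covering reduction in the manner of [11]. Vertex cover is NP-hard on connected planar graphs [12]. Given such a graph, make its vertices the sites, and subdivide each edge by a client at distance 1 from both ends. A placement has regret zero exactly when it contains a nearest site of every client, that is, when it is a vertex cover. ∎

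## 4 NP-hardness

Both reductions start from Independent Set [13]. Let $H$ be a graph with vertices $1,\dots,N$ and edges numbered $1,\dots,q$, and let $1\le h\le N$. Put $a_{tj}:=1$ if vertex $j$ lies on edge $t$, and $a_{tj}:=0$ otherwise. Also put $a_{0j}:=0$. For $x\in\{0,1\}^N$ with $|x|$ ones, define

$$\lambda_t(x):=2(t-1)(|x|-h)+\sum_ja_{tj}x_j\quad(0\le t\le q),\qquad\Lambda(x):=\max_t\lambda_t(x).$$

**Lemma 13.** *The graph $H$ has an independent set of size $h$ if and only if $\Lambda(x)\le1$ for some $x$.*

*Proof.* The indicator vector of such a set has $\Lambda(x)\le1$. Conversely, $\lambda_0(x)\le1$ forces $|x|\ge h$. Then $\sum_ja_{tj}x_j\le\lambda_t(x)\le1$ for every edge $t$. ∎

The planner will choose $x$ and the adversary will choose $t$. The form of $\lambda_t$ makes the coefficient of each $x_j$ increase with $t$, which is what distances can express. For $1\le s\le q$ let

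$$e_{sj}:=2+a_{sj}-a_{s-1,j}\in\{1,2,3\},\qquad\varphi(t):=2(t-1)h+\sum_{s,j}e_{sj}(t-s)^+ .$$

The function $\varphi$ is convex and increasing. For integers $0\le t\le q$ we have $(x_j+t-s)^+=(t-s)^++x_j\mathbf 1[s\le t]$ and $\sum_{s\le t}e_{sj}=2t+a_{tj}$. Hence

$$\sum_{s,j}e_{sj}(x_j+t-s)^+-2|x|=\varphi(t)+\lambda_t(x). \tag{2}$$

The unwanted term $\varphi(t)$ will be cancelled with the following observation.

**Observation 14.** *Let $f$ be concave on $[0,S]$ and linear between consecutive integers, with $f(0)=0$. Then there are $u_0,\dots,u_S\ge0$ such that $f(p)=\sum_zu_z(z-|z-p|)$. Adding the same amount to $u_0$ and $u_S$ preserves this identity.*

*Proof.* For $0<z<S$, let $u_z$ be half the drop in the slope of $f$ at $z$. What remains is a multiple of $p$, and the terms for $z=0$ and $z=S$ are $-p$ and $p$. ∎

All weights and distances below are polynomially bounded multiples of $1/4$, so they can be scaled to polynomially bounded integers. Clients of weight zero are omitted.

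### 4.1 Spiders

A spider is a tree formed by paths, its *legs*, that share one endpoint, its center. Positions on a leg are measured from the center. We set $k:=N+1$ and use the following legs. All clients are optional, and the number $\Gamma$ and the weight of the *heavy* clients are specified below.

- **Variable legs.** Leg $j\in\{1,\dots,N\}$ has two *middle sites* at $2q$ and $2q+1$, with a heavy client halfway between them. It has an *end site* at $2q+\Gamma$, which carries a client of weight 2. For each $1\le s\le q$ it has a *test client* of weight $e_{sj}$ at $(q+s)/2$.
- **Anchor leg.** This leg has one site, the *anchor*, at $2q$. The anchor carries a heavy client.
- **Selector leg.** This leg has a site and a client of weight $u_z$ at each position $z=0,\dots,q$. The weights come from Observation 14 for $f(p):=\varphi(q)-\varphi(q-p)$, padded so that $U:=\sum_zu_z\ge3$.

Let $\Delta:=3q(U+3qN)$ and $\Gamma:=\Delta+3$. Let $M:=2N\Gamma+2qU+\varphi(q)$, and give the heavy clients weight $M+2$. For $x\in\{0,1\}^N$, let $X_x$ consist of the anchor and the site at $2q+x_j$ on each leg $j$.

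**Lemma 15.** *We have $\mathrm{reg}(X_x)=M+\Lambda(x)$ for all $x$. Every other placement has regret at least $M+2$.*

*Proof.* Any other placement misses the anchor or both middle sites of some leg. The corresponding heavy client is then at least one unit farther from the placement than from its nearest site, so the regret is at least $M+2$.

Now consider $X_x$. Heavy clients give the adversary nothing. Test clients and selector clients are within distance $3q$ of $X_x$, so together they give at most $\Delta$. The end client of leg $j$ gives $2(\Gamma-x_j)$ if the adversary opens its end site, and at most 2 otherwise. By the choice of $\Gamma$, an optimal adversary opens all $N$ end sites. These gain $2N\Gamma-2|x|$, and one facility remains.

If that facility is at the anchor or at a middle site, it adds at most $3q$, all from the test clients of one leg. Suppose instead that it is at position $q-t$ of the selector leg.

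- The selector client at $z$ is at distance $2q+z$ from $X_x$, so it gains $2q+z-|z-(q-t)|\ge q$ per unit of weight. These clients give $2qU+\varphi(q)-\varphi(t)$ in total, which is at least $3q$.
- The test client $(s,j)$ is at distance $2q+x_j-(q+s)/2$ from $X_x$ and at distance $(q+s)/2+q-t$ from the new facility. It gives $e_{sj}(x_j+t-s)^+$.

So a selector site is an optimal choice. By (2), the total gain for the site at $q-t$ is $M+\lambda_t(x)$. ∎

By Lemmas 13 and 15, $\mathrm{MR}\le M+1$ if and only if $H$ has an independent set of size $h$.

**Theorem 16.** *Universal $k$-median is strongly NP-hard on spiders. In particular, it has no fully polynomial approximation scheme on trees unless P = NP.*

### 4.2 The line with fixed clients

Here the sites are exactly the client locations. We use fixed clients to couple the adversary's facilities, so that they can only move in unison. Their common offset will encode $t$.

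Let $k:=N+1$, $S:=q+2$ and $D:=(k+3)S$. *Block* $i$, for $0\le i\le N$, is the interval $[iD,iD+S]$. *Zone* $i$, for $1\le i\le N$, is the interval $[(i-\frac12)D,(i-\frac12)D+S]$, which lies between blocks $i-1$ and $i$. Positions in a block or zone are measured from its left end. All clients will lie in blocks and zones, and those in blocks will have integer positions.

**Structural clients.** These clients are fixed. Put $b:=N(S-1)(D+S)$ and $W:=b+1$. Every block has *guards* of weight $W$ at positions $0$ and $S$. For every $1\le i\le N$ and every $c\in\{\frac32,\frac52,\dots,S-\frac12\}$ we add a *barrier*, consisting of

- a client of weight 2 at position $c$ of zone $i$;
- clients of weight $\frac12$ at positions $c-\frac12$ and $c+\frac12$, in both block $i-1$ and block $i$;
- clients of weight 1 at position $0$ of block $i-1$ and at position $S$ of block $i$.

A placement is *aligned* if it has one facility in each block and their positions $p_0,\dots,p_N$ satisfy one of two conditions. Either they all lie in $\{0,1\}$, and we call the placement *low*; or they all equal $t+2$ for some $0\le t\le q$, and we say it is in *phase* $t$.

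**Lemma 17.** *The structural clients cost $WkS+b$ under every aligned placement, and at least $WkS+b+1$ under every other placement.*

*Proof.* If some block has no facility, its guards alone cost at least $2W(D/2-S)=WkS+WS>WkS+b+1$.

Otherwise each block has exactly one facility, and the guards cost $WkS$ in total. Consider the barrier $(i,c)$, and write $p:=p_{i-1}$ and $p':=p_i$. Its zone client costs

$$2\min\big(D/2+c-p,\ D/2+p'-c\big)=D+p'-p-|p+p'-2c|.$$

Since $p$ and $p'$ are integers, its half-weight clients cost $|p-c|+|p'-c|$. Its unit clients cost $p+S-p'$. The barrier therefore costs

$$D+S+\big(|p-c|+|p'-c|-|p+p'-2c|\big).$$

The bracket is zero if $p$ and $p'$ lie on the same side of $c$, and at least 1 otherwise. There are $N(S-1)$ barriers, and all their brackets vanish exactly for aligned placements. ∎

**Light clients.** Let $M:=4N+6Nq$. Define $f$ on $[0,S]$ to be linear on $[0,2]$, with

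$$f(0):=0,\qquad f(t+2):=M-\varphi(t)-2N(t+2)\quad(0\le t\le q).$$

Since $\varphi(0)=-2h$, we have $0\le f(2)\le M$. Beyond 2 the function is concave and decreasing, so $f$ is concave on $[0,S]$. Let $u_0,\dots,u_S$ be given by Observation 14. We add

- a fixed client of weight $u_z$ at each position $z$ of block 0;
- a fixed client of weight 2 at position $S$ of each block $j\ge1$;
- an optional client of weight $e_{sj}$ at position $(s+2)/2$ of zone $j$, for all $s$ and $j$.

Let $\Delta$ be $kD$ times the total weight of the light clients. Their contribution to any gain lies in $[-\Delta,\Delta]$. Put $\Omega:=\Delta+M+2$ and multiply all structural weights by $\Omega$. Finally, add an optional client of weight $\Omega$, the *pin*, at position 0 of block 0.

For $x\in\{0,1\}^N$, let $X_x$ be the low placement with $p_0=0$ and $p_j=x_j$.

**Lemma 18.** *A placement has regret at most $M+1$ if and only if it equals $X_x$ for some $x$ with $\Lambda(x)\le1$.*

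*Proof.* Suppose $X$ is not of the form $X_x$, and let the adversary play position 0 in every block. If $X$ is not aligned, the structural clients give at least $\Omega$ by Lemma 17. If $X$ is aligned, then $p_0\ge1$, so the structural clients give 0 and the pin gives at least $\Omega$. In both cases the gain is at least $\Omega-\Delta=M+2$.

Now let $X=X_x$. The pin gives nothing, and a placement $Y$ that is not aligned gains at most $\Delta-\Omega<0$. For aligned $Y$ only the light clients matter. Under any low placement, the optional client $(s,j)$ is served from block $j$. Its distance to $X_x$ is $D/2+x_j-(s+2)/2$.

If $Y$ is low, then block 0 gives at most $f(1)\le M/2$, the clients of weight 2 give at most $2N$, and the optional clients give at most $3Nq$. The total is at most $M$.

Suppose $Y$ is in phase $t$, and put $p:=t+2$. Block 0 gives $f(t+2)$, and the clients of weight 2 give $2N(t+2)-2|x|$. The client $(s,j)$ is at distance $D/2-|(s+2)/2-p|$ from $Y$. The difference of its two distances is $\max(x_j-p,\ x_j+t-s)$. As $x_j-p<0$, it gives $e_{sj}(x_j+t-s)^+$. By (2) and the definition of $f$, the total gain is $M+\lambda_t(x)$. ∎

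Lemmas 13 and 18 complete the reduction.

**Theorem 19.** *Universal $k$-median with fixed clients is strongly NP-hard on a line, even when the sites are exactly the client locations. Equivalently, the minmax-regret $k$-median problem with interval vertex weights and facilities at vertices is strongly NP-hard on paths.*

## 5 Concluding remarks

Without fixed clients, minimum regret can be computed exactly on a line, and among minor-closed classes it can be approximated precisely on those of bounded treewidth. Theorems 4 and 11 use only that a client's cost is non-decreasing in its distance. They therefore also hold for sums of squared distances. They do not cover the universal $k$-means objective of [11], which takes the square root of that sum.

With fixed clients we have shown hardness, but we have not improved the factor 2. Lemma 10 relies on the adversary's facilities being worth only about $\mathrm{MR}/k$ each at the margin, and fixed clients can make them worth much more. Whether this variant has a PTAS on a line remains open. So does the exact complexity of universal $k$-median when every point of the line is a site.

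## References

[1] A. Aggarwal, B. Schieber and T. Tokuyama. Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications. *Discrete Comput. Geom.* 12, 1994.

[2] I. Averbakh and O. Berman. Minmax regret median location on a network under uncertainty. *INFORMS J. Comput.* 12:104–110, 2000.

[3] I. Averbakh and O. Berman. Minimax regret $p$-center location on a network with demand uncertainty. *Location Science* 5:247–254, 1997.

[4] M. de Berg, S. Kisfaludi-Bak and M. Mehr. On one-round discrete Voronoi games. arXiv:1902.09234, 2019.

[5] D. Bertsimas and M. Sim. Robust discrete optimization and network flows. *Math. Program.* 98, 2003.

[6] B. Bhattacharya, T. Kameda and Z. Song. A linear time algorithm for computing minmax regret 1-median on a tree network. *Algorithmica* 70, 2014.

[7] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.

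[10] E. Conde. A 2-approximation for minmax regret problems via a mid-point scenario optimal solution. *Oper. Res. Lett.* 38:326–327, 2010.

[11] A. Ganesh, B. M. Maggs and D. Panigrahi. Universal algorithms for clustering problems. In *Proc. ICALP*, 70:1–70:20, 2021. Full version: arXiv:2105.02363.

[12] M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.

[13] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[14] A. Kasperski and P. Zieliński. An approximation algorithm for interval data minmax regret combinatorial optimization problems. *Inform. Process. Lett.* 97:177–180, 2006.

[15] P. Kouvelis and G. Yu. *Robust Discrete Optimization and Its Applications*. Kluwer, 1997.

[16] A. P. Punnen and Y. P. Aneja. On $k$-sum optimization. *Oper. Res. Lett.* 18, 1996.

[17] N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.

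[18] J. Spoerhase and H.-C. Wirth. $(r,p)$-centroid problems on paths and trees. *Theoret. Comput. Sci.* 410, 2009.

[19] A. Tamir. An $O(pn^2)$ algorithm for the $p$-median and related problems on tree graphs. *Oper. Res. Lett.* 19, 1996.
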